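\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[Primes dividing the Somos-5 sequence]{A short proof of the density
theorem for primes dividing the Somos-5 sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis, Kotsonis and Rouse proved, with the help of several machine
computations, that the prime divisors of the Somos-5 sequence have density
$\frac{5087}{10752}$. We give a short proof that can be checked entirely by
hand. The relevant $2$-adic Galois image is determined by three quadratic
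fields, and the density is a sum of four terms.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Given a sequence of integers, one can ask what proportion of the primes
divide at least one of its terms. Hasse \cite{Hasse} found that the answer is
$17/24$ for the sequence $2^{n}+1$, and Lagarias \cite{Lagarias} found that it
is $2/3$ for the Lucas numbers. In both cases, divisibility by $p$ is
controlled by the Frobenius at $p$ in a tower of fields built by repeatedly
extracting square roots.

For the non-linear recurrences introduced by Somos, square roots are replaced
by halves of points on an elliptic curve. Jones and Rouse \cite{JonesRouse}
used this to obtain the density $11/21$ for the Somos-4 sequence. Our subject
is the Somos-5 sequence $1,1,1,1,1,2,3,5,11,37,\ldots$, given by
\[
  a_{0} = \cdots = a_{4} = 1, \qquad
  a_{n} a_{n+5} = a_{n+1} a_{n+4} + a_{n+2} a_{n+3} \quad (n \geq 0).
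\]
Its terms are positive integers (see \cite{FZ}). Write $\pi'(x)$ for the
number of primes up to $x$ that divide at least one $a_{n}$. We give a new
proof of the following theorem of Davis, Kotsonis and Rouse \cite{DKR}.

\begin{theorem}
\label{main}
The prime divisors of the Somos-5 sequence have natural density
\[
  \lim_{x \to \infty} \frac{\pi'(x)}{\pi(x)} = \frac{5087}{10752}.
\]
\end{theorem}

We keep the framework of \cite{DKR}. Throughout, let
\[
  E : y^{2} + xy = x^{3} + x^{2} - 2x, \qquad P = (2,2), \qquad Q = (0,0).
\]
The point $Q$ has order $2$, and a prime $p$ of good reduction divides a term
exactly when $Q$ is a multiple of $P$ in $E(\F_{p})$. This condition is
detected by the Galois action on the iterated halves of $P$. One must then
find the image of this action, and measure the part of the image where the
condition holds.

In \cite{DKR}, the image is found by running the algorithm of Rouse and
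Zureick-Brown \cite{RZB}, and by using Magma to compute the Galois group of a
polynomial of degree $64$ and a Frattini subgroup modulo $16$. The condition
is analyzed by comparing $E$ with an isogenous curve, and the density comes
from a recursion on lifts of matrices, after sorting the $8192$ elements of
the image modulo $8$ into cases.

The proof below needs none of these steps. We describe the image by one
congruence on the determinant, and show by row reduction that the group so
defined has three generators. Surjectivity then amounts to the independence of
$17$, $-2$ and $2$ modulo squares. Next, we express the condition
$Q \in \la P \ra$ by saying that one vector in $\Z_{2}^{2}$ lies in the span
of two others. When the determinant is used as a coordinate on the image, this
becomes the condition that a uniformly random $2$-adic integer divides an
independent one, and the density can be read from the multiplication table of
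$\Z/4\Z$.

Several ingredients come from earlier work, although we prove them here.
Theorems~\ref{divides} and~\ref{image} are, up to notation, results of
\cite{DKR}. That paper also approaches surjectivity through maximal subgroups,
and finds three generators modulo $16$ by machine. The substitution and the
invariant cubic in Section~\ref{connection} are taken from Hone
\cite[\S 2]{Hone}. The quadratic fields in Lemma~\ref{quad} are a special case
of those described by Liang and Rouse \cite[\S 4]{LiangRouse}. The method of
studying the reduction of a point through the affine action of Frobenius, and
of writing densities as Haar measures, is found in work of Pink \cite{Pink},
Jones and Rouse \cite{JonesRouse}, and Lombardo and Perucca \cite{LP}.

\section{Background}

We use the following standard facts about $E$ from \cite{Silverman}. Three
points sum to zero when they are the intersection of $E$ with a line, counted
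with multiplicity, and $-(x,y) = (x,-y-x)$. For instance, the tangent at $P$
is $y = 2x-2$, which gives $-2P = (1,0)$. In terms of $Y = 2y+x$, the curve is
$Y^{2} = x(4x^{2}+5x-8)$. For a point $X \notin E[2]$ with coordinates $x$ and
$Y$, the addition formulas \cite[III.2.3]{Silverman} give
\begin{equation}
\label{formulas}
  x(2X) = \left( \frac{x^{2}+2}{Y} \right)^{2}, \qquad
  x(X+Q) = -\frac{2}{x}, \qquad Y(X+Q) = \frac{2Y}{x^{2}}.
\end{equation}

The Tate module $T = \varprojlim E[2^{k}]$ is free of rank $2$ over $\Z_{2}$.
If $\sigma \in \Gal(\Qbar/\Q)$ acts on $T$ with determinant $\delta$, then the
Weil pairing shows that $\sigma(\zeta) = \zeta^{\delta}$ for each root of
unity $\zeta$ of $2$-power order \cite[III.7, III.8]{Silverman}.

A \emph{Frobenius element} at $p$ is any $\sigma \in \Gal(\Qbar/\Q)$ that
preserves some prime of $\Qbar$ above $p$ and induces the $p$th power map on
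its residue field. The discriminant of $E$ is $2^{2} \cdot 3^{2} \cdot 17$.
For $p \ne 2, 3, 17$, reduction at a prime above $p$ is therefore a
homomorphism $E(\Qbar) \to E(\overline{\F}_{p})$ that is bijective on
$2^{k}$-torsion for all $k$ \cite[VII.2.1, VII.3.1]{Silverman}.

We need the Chebotarev density theorem in the following form.

\begin{theorem}[Chebotarev]
\label{cheb}
Let $\rho$ be a continuous homomorphism from $\Gal(\Qbar/\Q)$ onto a profinite
group $G$ with Haar probability measure $\mu$, and let $\Omega \subseteq G$ be
open. The primes having a Frobenius element $\sigma$ with
$\rho(\sigma) \in \Omega$ have lower natural density at least $\mu(\Omega)$.
\end{theorem}

For finite $G$ this is immediate from the usual statement
\cite[p.~143]{IK}. The general case follows because $\Omega$ is approximated
from inside by preimages of subsets of finite quotients of $G$.

Finally, maximal subgroups of a finite $2$-group have index $2$. Hence every
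proper closed subgroup of a pro-$2$ group lies in the kernel of a nonzero
continuous homomorphism to $\Z/2\Z$.

\section{Connection between the Somos-5 sequence and $E$}
\label{connection}

For $n \geq 0$, put $h_{n} = \frac{a_{n} a_{n+3}}{a_{n+1} a_{n+2}}$. Then
$h_{0} = h_{1} = 1$, and dividing the recurrence by $a_{n+2} a_{n+3}$ gives
\begin{equation}
\label{hrec}
  h_{n} h_{n+1} h_{n+2} = h_{n+1} + 1.
\end{equation}

\begin{lemma}
\label{points}
Let $R(u,v) = \bigl(1-uv,\ v(uv+1) - 2uv\bigr)$. Then
$Q + nP = R(h_{n},h_{n+1})$ for all $n \geq 0$.
\end{lemma}

\begin{proof}
Consider the symmetric polynomial
\[
  F(u,v) = (u+v)(uv+1) - 5uv + 1 = vu^{2} + (v^{2}-5v+1)u + (v+1).
\]
If $h_{n}$ is a root of the quadratic $F(u,h_{n+1})$, then \eqref{hrec} shows
that the other root is $h_{n+2}$. As $F(1,1) = 0$, symmetry and induction give
$F(h_{n},h_{n+1}) = 0$ for all $n$.

For fixed $v \ne 0$, the map $u \mapsto R(u,v)$ parametrizes a line, which
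passes through $P$ at $u = -1/v$. Substituting $(x,y) = R(u,v)$ gives
\[
  y^{2} + xy - x^{3} - x^{2} + 2x = v(uv+1)F(u,v).
\]
So for $v = h_{n+1}$ the line meets $E$ in $P$, $R(h_{n},h_{n+1})$ and
$R(h_{n+2},h_{n+1})$, with multiplicity. Also, $R(u,v)$ and $R(v,u)$ have the
same first coordinate $x$, and their second coordinates add up to
$F(u,v) - x$. They are therefore negatives of each other when $F(u,v) = 0$.
Thus
\[
  R(h_{n},h_{n+1}) + P = -R(h_{n+2},h_{n+1}) = R(h_{n+1},h_{n+2}),
\]
and the lemma follows from $R(1,1) = Q$.
\end{proof}

\begin{theorem}
\label{divides}
A prime $p \ne 2, 3, 17$ divides some $a_{n}$ if and only if
$Q \in \la P \ra$ in $E(\F_{p})$.
\end{theorem}

\begin{proof}
If $p$ divides no term, then every $h_{n}$ is $p$-integral. By
Lemma~\ref{points}, no point $Q + nP$ with $n \geq 0$ reduces to zero, so
$Q \notin \la P \ra$ in the finite group $E(\F_{p})$. Otherwise, let $a_{n+4}$
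be the first term divisible by $p$. Then $h_{n}$ is $p$-integral and
$h_{n+1} \equiv 0 \pmod{p}$, so $Q + nP$ reduces to $(1,0) = -2P$.
\end{proof}

\section{Galois representations}

Choose a basis $(A_{k})_{k}$, $(B_{k})_{k}$ of $T$ with $A_{1} = Q$, and use it
to identify $T$ with $\Z_{2}^{2}$. Choose also points $\beta_{k} \in E(\Qbar)$
with $\beta_{0} = P$ and $2\beta_{k+1} = \beta_{k}$. Each
$\sigma \in \Gal(\Qbar/\Q)$ determines $a,b,c,d,e,f \in \Z_{2}$ such that, for
all $k$,
\[
  \sigma A_{k} = aA_{k} + cB_{k}, \qquad
  \sigma B_{k} = bA_{k} + dB_{k}, \qquad
  \sigma \beta_{k} = \beta_{k} + eA_{k} + fB_{k}.
\]
Thus $\sigma$ acts on $(\beta_{k})_{k} + T$ through the affine map
\[
  \rho(\sigma) : \vec{x} \mapsto M \vec{x} +
  \begin{bmatrix} e \\ f \end{bmatrix}, \qquad
  M = \begin{bmatrix} a & b \\ c & d \end{bmatrix},
\]
and $\rho : \Gal(\Qbar/\Q) \to \AGL_{2}(\Z_{2})$ is a continuous homomorphism.
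We use the same letters for the entries of any element of $\AGL_{2}(\Z_{2})$,
and we put $\delta = ad-bc$. Vectors are columns, even when written as ordered
pairs.

Since $Q$ is rational, $\rho$ takes values in the subgroup $\Gamma$ on which
$c$ is even, and so $a$ and $d$ are odd. This is a pro-$2$ group, and
\[
  \chi = (b,\ c/2,\ f) \bmod 2
\]
is a homomorphism $\Gamma \to (\Z/2\Z)^{3}$.

\begin{lemma}
\label{quad}
The three components of $\chi \circ \rho$ are the quadratic characters of
$\Q(\sqrt{17})$, $\Q(\sqrt{-2})$ and $\Q(\sqrt{2})$, in that order. In
particular, $\chi \circ \rho$ is surjective.
\end{lemma}

\begin{proof}
The entry $b$ is even exactly when $\sigma$ fixes $B_{1}$, and $x(B_{1})$ is a
root of $4x^{2}+5x-8$, which has discriminant $9 \cdot 17$.

Next, $4 \mid c$ exactly when $\sigma A_{2} = \pm A_{2}$, that is, when
$\sigma$ fixes $x(A_{2})$. Since $2A_{2} = Q$, we get $x(A_{2})^{2} = -2$ from
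\eqref{formulas}.

By \eqref{formulas} again, the function $g = (x^{2}+2)/Y$ satisfies
$g(\beta_{1}+Q) = g(\beta_{1})$ and $g(\beta_{1})^{2} = x(P) = 2$. If $f$ is
even, then $\sigma \beta_{1}$ is $\beta_{1}$ or $\beta_{1}+Q$, so $\sigma$
fixes $\sqrt{2}$. The $\sigma$ with $f$ even form a subgroup of index at most
$2$, which must therefore be the whole stabilizer of $\sqrt{2}$.

The last assertion holds because $17$, $-2$ and $2$ are independent modulo
squares.
\end{proof}

If $\zeta$ is a primitive eighth root of unity, then $\zeta + \zeta^{-1}$ and
$\zeta + \zeta^{3}$ are square roots of $2$ and $-2$. So $\sigma$ fixes
$\sqrt{2}$ exactly when $\delta \equiv \pm 1 \pmod{8}$, and fixes $\sqrt{-2}$
exactly when $\delta \equiv 1, 3 \pmod{8}$. By Lemma~\ref{quad}, the image of
$\rho$ lies in the open subgroup $G$ of $\Gamma$ defined by
\begin{equation}
\label{defG}
  \delta \equiv (-1)^{c/2} \, 3^{f} \pmod{8}.
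\end{equation}
Here and below, the exponents $c/2$ and $f$ are read as $0$ or $1$ according to
their parity.

\begin{lemma}
\label{gens}
The group $G$ is topologically generated by the three maps
\[
  U(x,y) = (x+y,\ y), \qquad S(x,y) = (x,\ 2x-y), \qquad D(x,y) = (3x,\ y+1).
\]
\end{lemma}

\begin{proof}
These maps satisfy \eqref{defG}. Let $H$ be the closed subgroup they generate.
The map $U^{-3}DUD^{-1}$ is translation by $(-3,0)$, and its conjugate by $S$
is translation by $(-3,-6)$. So $H$ contains the translations by
$\Z_{2} \times 2\Z_{2}$, which are all the translations in $G$. It remains to
show that the linear part $M$ of any element of $G$ lies in the group $H_{0}$
of linear parts of elements of $H$.

The linear parts of $SD^{-1}SD$ and $U^{-1}SUS$ are
\[
  \begin{bmatrix} 1 & 0 \\ -4 & 1 \end{bmatrix} \quad \text{and} \quad
  \begin{bmatrix} -1 & 0 \\ 4 & -1 \end{bmatrix}.
\]
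Hence $-I \in H_{0}$. Moreover, multiplying on the left by elements of
$H_{0}$, we can add any $\Z_{2}$-multiple of the second row of $M$ to the
first, and any $4\Z_{2}$-multiple of the first row to the second.

Replacing $M$ by $SM$ if necessary, assume that $4 \mid c$. Then
$\delta \equiv 1, 3 \pmod{8}$ by \eqref{defG}. These units form the closed
subgroup of $\Z_{2}^{\times}$ generated by $3$, so $H_{0}$ contains
${\rm diag}(\delta,1)$. After multiplying by $\pm {\rm diag}(\delta,1)^{-1}$,
we may assume also that $\delta = 1$ and $a \equiv 1 \pmod{4}$. Now use the row
operations to make $c = 4$, then $a = 1$, then $c = 0$. This forces $d = 1$,
and one more row operation gives the identity matrix.
\end{proof}

\begin{theorem}
\label{image}
The image of $\rho$ is $G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{gens}, there are at most eight continuous homomorphisms
$G \to \Z/2\Z$. By Lemma~\ref{quad}, the eight linear combinations of the
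components of $\chi$ are distinct on the image of $\rho$. So these are all the
homomorphisms, and only the zero homomorphism vanishes on the image. Since the
image is a closed subgroup of the pro-$2$ group $G$, it equals $G$.
\end{proof}

We now translate the condition of Theorem~\ref{divides}. Call an element of
$G$ \emph{good} if
\begin{equation}
\label{good}
  \begin{bmatrix} (\delta-d)/2 \\ c/2 \end{bmatrix} \in \Lambda, \qquad
  \text{where } \Lambda = \Z_{2} \begin{bmatrix} b \\ d-1 \end{bmatrix}
  + \Z_{2} \begin{bmatrix} e \\ f \end{bmatrix}.
\end{equation}

\begin{theorem}
\label{criterion}
Let $\sigma$ be any Frobenius element at a prime $p \ne 2, 3, 17$. Then $p$
divides some $a_{n}$ if and only if $\rho(\sigma)$ is good.
\end{theorem}

\begin{proof}
Reduction identifies $T$ with the Tate module of $E$ over $\overline{\F}_{p}$,
and $\sigma$ with the $p$th power map. Given $X \in E(\F_{p})$, choose
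$X_{k} \in E(\overline{\F}_{p})$ with $X_{0} = X$ and $2X_{k+1} = X_{k}$. The
sequence $(X_{k})_{k}$ is unique up to adding an element of $T$, so
\[
  \kappa : E(\F_{p}) \to T/(M-I)T, \qquad
  X \mapsto (\sigma X_{k} - X_{k})_{k}
\]
is a well-defined homomorphism. If $\kappa(X) = 0$, then the $X_{k}$ can all be
chosen in $E(\F_{p})$. In that case $X$ is divisible by every power of $2$ in a
finite group, and so has odd order.

It follows that $Q \in \la P \ra$ if and only if
$\kappa(Q) \in \Z\kappa(P)$. Indeed, if $\kappa(Q-nP) = 0$, then $Q-nP$ has odd
order $r$, and $Q = rQ = rnP$. Note also that $\Z\kappa(P) = \Z_{2}\kappa(P)$,
as $\kappa(P)$ has finite order.

Using the reductions of the sequences $(\beta_{k})_{k}$ and $(A_{k+1})_{k}$, we
see that $\kappa(P)$ is represented by $(e,f)$ and $\kappa(Q)$ by
$\vec{q} = \bigl((a-1)/2,\ c/2\bigr)$. The columns of $M-I$ are $2\vec{q}$ and
$(b,d-1)$. Hence $Q \in \la P \ra$ if and only if
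$\vec{q} \in \Lambda + 2\Z_{2}\vec{q}$. Since $1 + 2\Z_{2}$ consists of units,
this says that $\vec{q} \in \Lambda$. Finally, $d$ is a unit and
\[
  d \vec{q} - \frac{c}{2} \begin{bmatrix} b \\ d-1 \end{bmatrix}
  = \begin{bmatrix} (\delta-d)/2 \\ c/2 \end{bmatrix},
\]
so $\vec{q} \in \Lambda$ is equivalent to \eqref{good}. Now apply
Theorem~\ref{divides}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $\mu$ be the Haar probability measure on $G$. Since $G$ is defined by
congruences modulo $8$, and $\mu$ is uniform modulo each $2^{k}$, it is
proportional to the additive Haar measure in the entries $a, \ldots, f$. For
fixed $b$, $c$ and odd $d$, the map $a \mapsto \delta$ is a measure-preserving
bijection of $\Z_{2}$. We may therefore choose a random element of $G$ by
choosing
\[
  b, \quad c/2, \quad (d-1)/2, \quad e, \quad f, \quad z
\]
independently and uniformly in $\Z_{2}$, and setting
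$\delta = (-1)^{c/2} \, 3^{f} + 8z$.

\begin{theorem}
\label{measure}
A random element of $G$ is good with probability $\frac{5087}{10752}$.
\end{theorem}

\begin{proof}
Discard the null set where $d-1 = f = 0$, and let $m$ be the largest power of
$2$ dividing both $d-1$ and $f$. Let $N$ be the event that $c/2 = mt$ for some
$t \in \Z_{2}$. Given $d$ and $f$, this event has probability $1/m$. The second
coordinate of \eqref{good} shows that every good element lies in $N$.

Choose $W \in \GL_{2}(\Z_{2})$, depending only on $d$ and $f$, that carries the
row $\begin{bmatrix} d-1 & f \end{bmatrix}$ to
$\begin{bmatrix} m & 0 \end{bmatrix}$, and write
\[
  \begin{bmatrix} b & e \\ d-1 & f \end{bmatrix} W
  = \begin{bmatrix} b' & e' \\ m & 0 \end{bmatrix}.
\]
The columns on the right span $\Lambda$. So an element of $N$ is good if and
only if
\[
  e' \ \text{ divides } \ s = \frac{\delta-d}{2} - tb'.
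\]
Given $d$, $f$ and the event $N$, the variables $t$, $b'$, $e'$ and $z$ are
independent and uniform in $\Z_{2}$, because $W$ preserves Haar measure on
$\Z_{2}^{2}$. Thus $e'$ is independent of $s$, and has valuation $j$ with
probability $2^{-j-1}$. Also, $z$ enters $s$ only through the summand $4z$, so
$\Pr(2^{j} \mid s) = 2^{2-j} \Pr(4 \mid s)$ for $j \geq 2$. (The vertical bar
always denotes divisibility.) The conditional probability of being good is
therefore
\begin{equation}
\label{prob}
  \sum_{j \geq 0} 2^{-j-1} \Pr(2^{j} \mid s)
  = \frac{1}{2} + \frac{1}{4} \Pr(2 \mid s) + \frac{1}{6} \Pr(4 \mid s).
\end{equation}
By averaging, the same formula holds on any part of $N$ defined by congruences
on $d$ and $f$. We divide $N$ into four such parts.

Suppose first that $f$ is odd. Then $m = 1$ and $N$ is automatic, so this part
has measure $1/2$. On it, $(d-1)/2$ is uniform and independent of
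$(t,b',\delta)$, so $s$ is uniform in $\Z_{2}$.

Suppose now that $f$ is even. Then $m$ is even, so on $N$ we have $4 \mid c$
and $\delta = 1 + 8z$. Hence
\[
  s \equiv \frac{1-d}{2} - tb' \pmod{4},
\]
and the product $tb'$ is congruent to $0, 1, 2, 3$ modulo $4$ with
probabilities $\frac{1}{2}, \frac{1}{8}, \frac{1}{4}, \frac{1}{8}$. This gives
the distribution of $s$ modulo $4$ in each of the cases $d \equiv 3 \pmod{4}$,
$d \equiv 5 \pmod{8}$ and $d \equiv 1 \pmod{8}$.

We still need the measures of these three parts of $N$. Given that $f$ is even,
$m = 2^{j}$ with probability $3/4^{j}$ for each $j \geq 1$, so their total
measure is
\[
  \frac{1}{2} \sum_{j \geq 1} \frac{3}{4^{j}} \cdot \frac{1}{2^{j}}
  = \frac{3}{14}.
\]
If $d \equiv 3 \pmod{4}$, then $m = 2$, and the measure is
$\frac{1}{2} \cdot \frac{1}{2} \cdot \frac{1}{2} = \frac{1}{8}$. If
$d \equiv 5 \pmod{8}$, then $m$ is $2$ or $4$ according as $f \equiv 2$ or
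$0 \pmod{4}$, and the measure is
$\frac{1}{4} \left( \frac{1}{4} \cdot \frac{1}{2} +
\frac{1}{4} \cdot \frac{1}{4} \right) = \frac{3}{64}$. This leaves
$\frac{3}{14} - \frac{1}{8} - \frac{3}{64} = \frac{19}{448}$ for
$d \equiv 1 \pmod{8}$. The table collects these values, with the last column
given by \eqref{prob}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccc}
part of $N$ & measure & $\Pr(2 \mid s)$ & $\Pr(4 \mid s)$ & $\Pr(\text{good})$\\
\hline
$f$ odd & $1/2$ & $1/2$ & $1/4$ & $2/3$\\
$f$ even, $d \equiv 3 \pmod{4}$ & $1/8$ & $1/4$ & $1/8$ & $7/12$\\
$f$ even, $d \equiv 5 \pmod{8}$ & $3/64$ & $3/4$ & $1/4$ & $35/48$\\
$f$ even, $d \equiv 1 \pmod{8}$ & $19/448$ & $3/4$ & $1/2$ & $37/48$
\end{tabular}
\end{center}

The good elements therefore have measure
\[
  \frac{1}{2} \cdot \frac{2}{3} + \frac{1}{8} \cdot \frac{7}{12}
  + \frac{3}{64} \cdot \frac{35}{48} + \frac{19}{448} \cdot \frac{37}{48}
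  = \frac{7168 + 1568 + 735 + 703}{21504} = \frac{5087}{10752}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The elements of $G$ with $bf - (d-1)e \ne 0$ form an open set of measure $1$.
On this set, \eqref{good} says that the continuous $\Q_{2}^{2}$-valued function
\[
  \begin{bmatrix} b & e \\ d-1 & f \end{bmatrix}^{-1}
  \begin{bmatrix} (\delta-d)/2 \\ c/2 \end{bmatrix}
\]
takes its value in $\Z_{2}^{2}$, which is both open and closed. So the good
elements of this set and its remaining elements form two open subsets of $G$.
By Theorem~\ref{measure}, their measures are $\frac{5087}{10752}$ and
$1 - \frac{5087}{10752}$.

Theorem~\ref{image} allows us to apply Theorem~\ref{cheb} to both subsets. By
Theorem~\ref{criterion}, the primes dividing some term have lower density at
least $\frac{5087}{10752}$, and the primes dividing no term have lower density
at least $1 - \frac{5087}{10752}$. Hence $\pi'(x)/\pi(x)$ converges to
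$\frac{5087}{10752}$.
\end{proof}

\end{document}
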